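\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\SA}{\operatorname{SA}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[On groups of PL and semialgebraic homeomorphisms]{On the rigidity of groups of piecewise linear and semialgebraic homeomorphisms}
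\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S05, 57Q25; Secondary 20A15, 14P10, 03C64}
\keywords{PL homeomorphism, semialgebraic homeomorphism, reconstruction, first order rigidity, PL ball, Hauptvermutung}

\begin{abstract}
We prove that a PL manifold $M$ is determined, together with its PL structure, by the abstract group $\PL(M)$ of its PL homeomorphisms: every isomorphism between two such groups is conjugation by a PL homeomorphism. The corresponding statement holds for semialgebraic homeomorphisms of closed manifolds. If $M$ is closed, a single first order sentence in the language of groups already determines $M$ up to PL homeomorphism, and the same sentence works for homeomorphisms definable in any o-minimal expansion of the real field. In particular, these groups distinguish exotic smooth structures on closed $4$-manifolds. The main step is a group theoretic formula which certifies that a polyhedron is a PL ball.
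\end{abstract}

\maketitle

\section*{Introduction}

In this article manifolds are connected, have positive dimension and have no boundary. A PL manifold $M$ is regarded as a polyhedron in a Euclidean space, and $\PL(M)$ denotes the group of its piecewise linear homeomorphisms. A closed PL manifold is also a semialgebraic set, so $\PL(M)$ lies in the group $\SA(M)$ of homeomorphisms with semialgebraic graph. More generally, one may consider the homeomorphisms of $M$ definable in an o-minimal expansion of the real field. A group of homeomorphisms of one of these kinds is \emph{large} if it contains all homeomorphisms of that kind which are supported in a ball (see \ref{large}). By the Alexander trick, the group $\PL_0(M)$ of PL homeomorphisms that are PL isotopic to the identity is large.

Whittaker \cite{wh} proved that a compact manifold is determined by its abstract homeomorphism group. Filipkiewicz \cite{fi}, building on Takens \cite{ta}, proved that every isomorphism between diffeomorphism groups is conjugation by a diffeomorphism. The general theorem of Rubin \cite{r1,r2} applies to $\PL(M)$ and $\SA(M)$, but the conjugating map that it provides is only a homeomorphism. Its regularity has been studied for groups of PL homeomorphisms in dimension one by Bieri--Strebel \cite{bs} and Brin \cite{br}. In dimensions $\geq4$ the distinction affects the manifold itself, because homeomorphic PL manifolds need not be PL homeomorphic.

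More recently, Kim, Koberda and de la Nuez Gonz\'alez showed that one first order sentence about the homeomorphism group determines a compact manifold up to homeomorphism \cite{kkn1}, and that the first order theory of the diffeomorphism group determines a closed smooth manifold up to diffeomorphism \cite{kkn2}. The result closest to ours is due to Koberda and de la Nuez Gonz\'alez \cite{kn}: for each closed PL manifold $M$ there is a sentence which holds in a locally approximating group of homeomorphisms of a compact manifold $N$ exactly when $N$ is \emph{homeomorphic} to $M$. To our knowledge, it was not known whether the PL type of $M$ is determined by the theory of $\PL(M)$, or even by its isomorphism class.

\subsection*{Main results}
We answer both questions affirmatively in all dimensions. The first two results are the PL and the semialgebraic counterparts of the theorem of Filipkiewicz.

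\begin{mthm}[PL type]\label{pl}
Let $M$ and $N$ be PL manifolds and let $G\subset\PL(M)$ and $H\subset\PL(N)$ be large groups. For every isomorphism $\Phi:G\to H$ there is a unique PL homeomorphism $\varphi:M\to N$ such that $\Phi(g)=\varphi g\varphi^{-1}$ for all $g\in G$.
\end{mthm}

\begin{mthm}[Semialgebraic type]\label{sa}
Let $M$ and $N$ be closed PL manifolds and let $G\subset\SA(M)$ and $H\subset\SA(N)$ be large groups of semialgebraic homeomorphisms. Every isomorphism $G\to H$ is conjugation by a unique semialgebraic homeomorphism $M\to N$.
\end{mthm}

Our main result shows that no map between the groups is needed in order to compare two closed manifolds.

\begin{mthm}[Elementary type]\label{fo}
For each closed PL manifold $M$ there is a sentence $\theta_M$ in the language of groups with the following property. Let $N$ be a closed PL manifold and let $H$ be a large group of PL homeomorphisms of $N$, or a large group of homeomorphisms of $N$ definable in an o-minimal expansion of the real field. Then $H$ satisfies $\theta_M$ if and only if $N$ is PL homeomorphic to $M$.
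\end{mthm}

The group also detects which of the two kinds of homeomorphisms it consists of.

\begin{mthm}[Comparison]\label{comp}
There is a sentence in the language of groups which, for every closed PL manifold, holds in all large groups of PL homeomorphisms and fails in all large groups of homeomorphisms definable in an o-minimal expansion of the real field.
\end{mthm}

To prove Theorem \ref{fo} we let $\theta_M$ say that $N$ is a union of PL balls which meet like the simplices of a triangulation of $M$. The difficulty is to say `PL ball'. It is easy to express that a set is \emph{contained} in a ball, but this does not single out the balls themselves, and topological characterizations lead to the Schoenflies and Poincar\'e problems in dimension $4$. We use instead that a ball is the neutral element of the boundary connected sum: it can be attached to \emph{every} polyhedron $C$ of a suitable family without changing the orbit of $C$. Although the formula does not know which members of the family are balls, one of them is, and for that member Newman's theorem gives the conclusion.

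\subsection*{Structure of the article}
Section \ref{s1} contains the facts that we quote from PL topology, o-minimality and Rubin's theory, and two elementary lemmas on large groups. Theorems \ref{pl} and \ref{sa} are proved in Section \ref{s2}. In Section \ref{s3} we recover the points and the closed subpolyhedra (or closed definable subsets) of the manifold by first order formulas. Section \ref{s4} contains the formula for balls, the proofs of Theorems \ref{fo} and \ref{comp}, and the application to smooth manifolds.

\section{Preliminaries on groups of tame homeomorphisms}\label{s1}

Throughout, $N$ is a PL manifold of dimension $n\geq1$.

\subsection{Tame sets and maps}\label{tame}
We treat two settings at once. In the \emph{PL setting}, compact tame sets are compact polyhedra and tame maps are PL maps. In the \emph{o-minimal setting} we fix an o-minimal expansion of the real field, compact tame sets are compact definable sets, and tame maps are continuous definable maps. In the latter setting $N$ is always closed. A \emph{$k$-ball} is a compact tame set $B$ that is tamely homeomorphic to a $k$-simplex, and $\partial B$ is the subset corresponding to the boundary of the simplex. In both settings the following holds.
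\begin{itemize}
\item[(T)] Given compact tame sets $X_1,\ldots,X_r\subset X$, there is a tame homeomorphism from a finite simplicial complex onto $X$ under which the $X_i$ correspond to subcomplexes \cite[Ch.~2]{rs}, \cite[Ch.~8]{vd}.
\item[(H)] Tamely homeomorphic compact polyhedra are PL homeomorphic \cite{sy,sh}.
\end{itemize}
In particular, a subcomplex that corresponds to a ball in (T) is a PL ball.

\subsection{Balls and charts}\label{balls}
We use three classical results of PL topology, see \cite[Ch.~3]{rs}.
\begin{itemize}
\item[(B1)] (Newman) The closure of the complement of a PL $k$-ball in a PL $k$-sphere is a PL $k$-ball.
\item[(B2)] If two PL $k$-balls intersect in a PL $(k-1)$-ball contained in the boundary of each, then their union is a PL $k$-ball.
\item[(B3)] (Disc theorem) Let $e_1,e_2$ be PL embeddings of a $k$-simplex in a PL $k$-manifold. After composing $e_1$ with a transposition of two vertices if necessary, $e_2=f\circ e_1$ for a compactly supported PL homeomorphism $f$. No transposition is needed if the manifold is oriented and both embeddings preserve the orientation.
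\end{itemize}
A \emph{chart} of $N$ is an open PL embedding $\R^n\to N$, by means of which we regard $\R^n$ as a subset of $N$. Its restrictions to compact polyhedra are tame. A \emph{linear simplex} of $N$ is the image under some chart of an affine simplex of $\R^n$. By (B3), every PL embedding of an $n$-simplex in $N$ extends to a chart. Hence all simplices of a PL triangulation of $N$ are linear simplices.

\subsection{Large groups}\label{large}
The \emph{support} $\supp(g)$ of a homeomorphism $g$ is the closure of the set of points that it moves. A group $H$ of tame homeomorphisms of $N$ is \emph{large} if it contains every tame homeomorphism whose support lies in an $n$-ball. It then contains all compactly supported tame homeomorphisms of each chart, extended by the identity.

\begin{lem}\label{local}
Let $H$ be large and fix a chart $\R^n\subset N$.
\begin{itemize}
\item[(i)] For each open set $U\subset N$, the elements of $H$ supported in $U$ act on $U$ with open orbits. In particular, $H$ acts transitively on $N$.
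\item[(ii)] On any given compact subset of $\R^n$, an orientation preserving affine automorphism agrees with some element of $H$.
\item[(iii)] Let $\Sigma$ be the relative interior of a $k$-simplex $\Delta\subset\R^n$, where $k\geq1$. Every compactly supported tame homeomorphism $f$ of $\Sigma$ extends to an element of $H$.
\end{itemize}
\end{lem}
\begin{proof}
A simplex is the cone over its boundary from any interior point. Changing the cone point gives a PL homeomorphism fixing the boundary, and (i) follows. Assertion (ii) is (B3) in $\R^n$, applied to a simplex containing the compact set.

In (iii) we may assume $k<n$. Let $\Delta'$ be an $(n-k)$-simplex orthogonal to $\Delta$ and with the same barycenter. The $n$-ball $\conv(\Delta\cup\Delta')$ is the join $\Delta*\partial\Delta'$, and its boundary is $\partial\Delta*\partial\Delta'$. Extend $f$ to $\Delta$ by the identity. Then
$$
(1-t)x+ty\mapsto(1-t)f(x)+ty\qquad(x\in\Delta,\ y\in\partial\Delta',\ 0\leq t\leq1)
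$$
is a tame homeomorphism of this ball that fixes its boundary.
\end{proof}

\subsection{Blocks and supports}
Suppose that $N$ is closed. A \emph{block} is a compact tame subset of $N$ that is the closure of its interior. Ordered by inclusion, the blocks form a Boolean algebra with
$$
A\vee B=A\cup B,\qquad A\wedge B=\cl(\Int(A\cap B)),\qquad\neg A=\cl(N\setminus A).
$$
The support of a tame homeomorphism is a block.

\begin{lem}\label{blocks}
Let $N$ be closed and let $H$ be large.
\begin{itemize}
\item[(i)] Every block is the support of an element of $H$.
\item[(ii)] Every compact tame set $X\subset N$ is the intersection of two blocks.
\end{itemize}
\end{lem}
\begin{proof}
(i) By (T), a block is a union of $n$-simplices of a tame triangulation of $N$. In each of them change the cone point from the barycenter to another interior point. This moves every interior point of the simplex, so the product of these elements of $H$ has the required support.

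(ii) Triangulate $N$ so that $X$ is a subcomplex. After a barycentric subdivision, each simplex meets $X$ in a single face or not at all. For each maximal simplex $\sigma$ of $X$ of dimension $<n$, choose two different $n$-simplices $\tau_{\sigma,1},\tau_{\sigma,2}$ containing it. By maximality $\tau_{\sigma,i}\cap X=\sigma$, so all the $\tau_{\sigma,i}$ are different. Let $C_{\sigma,i}$ be the convex hull of $\sigma$ and a small $n$-simplex in the interior of $\tau_{\sigma,i}$. It is a block contained in $\sigma\cup\Int(\tau_{\sigma,i})$. For $i=1,2$ let $A_i$ be the union of the $n$-simplices of $X$ and of all the $C_{\sigma,i}$. Then $A_1\cap A_2=X$.
\end{proof}

\subsection{Rubin's theorems}
For a group $H$ of homeomorphisms of a space and an open set $U$, let $H[U]$ be the subgroup that fixes all points outside $U$. The group is \emph{locally moving} if $H[U]\neq1$ for all nonempty $U$. It is \emph{locally dense} if the closure of $H[U]p$ is a neighborhood of $p$ whenever $p\in U$. Large groups have both properties by Lemma \ref{local}(i). We quote the following results from \cite{r1,r2}, see also \cite[\S\S1--2]{kn}.
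\begin{itemize}
\item[(R1)] Every isomorphism between locally dense groups of homeomorphisms of locally compact Hausdorff spaces without isolated points is conjugation by a homeomorphism.
\item[(R2)] There is a formula in the language of groups which, in every locally moving group of homeomorphisms of a manifold, holds for $(f,g)$ if and only if $\supp(f)\subset\supp(g)$.
\end{itemize}
For large groups the homeomorphism in (R1) is unique. Indeed, a homeomorphism different from the identity moves some nonempty open set $U$ off itself, so it does not commute with the nontrivial elements of $H[U]$.

\section{Isomorphisms between large groups}\label{s2}

In view of (R1), Theorems \ref{pl} and \ref{sa} are statements about the regularity of a conjugating homeomorphism. In both cases it is enough to establish regularity at one place, since the groups act transitively.

\subsection{Piecewise linear homeomorphisms}
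A map $f$ between open subsets of Euclidean spaces is \emph{conical at} $a$ if
$$
f(a+tv)-f(a)=t\,(f(a+v)-f(a))
$$
for all small $v$ and all $t\in[0,1]$. A map is PL exactly when it is conical at every point; this is the definition adopted in \cite[Ch.~1]{rs}. A homeomorphism germ that fixes the origin and is conical there extends uniquely to a positively homogeneous homeomorphism of $\R^n$. Such germs commute with the germs of positive homotheties.

\begin{lem}\label{center}
Let $z$ be a homeomorphism germ of $(\R^n,0)$ that is conical at $0$ and commutes with the germs of all elements of $\GL_n^+(\R)$. Then on each connected component of $\R^n\setminus\{0\}$ the germ $z^2$ is multiplication by a positive constant.
\end{lem}
\begin{proof}
Extend $z$ homogeneously. If $n=1$, then $z^2$ preserves both half-lines and is linear on each. Let $n\geq2$ and $v\neq0$. Some element of $\GL_n^+(\R)$ has $\R v$ as its space of fixed vectors, so $z(v)=c(v)v$ with $c(v)\neq0$. The function $c$ is invariant under $\GL_n^+(\R)$, hence constant.
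\end{proof}

The use of a dense group of ratios in the next proof has a one-dimensional precedent in \cite{bs}.

\begin{proof}[Proof of Theorem \ref{pl}]
Let $\varphi:M\to N$ be the homeomorphism given by (R1). Fix $p\in M$ and write $\varphi$ in charts centered at $p$ and $\varphi(p)$. Let $\Omega$ be a component of $\R^n\setminus\{0\}$. We claim that there are $s>0$ and a convex open neighborhood $U$ of $0$ such that
\begin{equation}\label{hom}
\varphi(\lambda x)=\lambda^s\varphi(x)\qquad\text{for all }x\in U\cap\Omega\text{ and }0<\lambda\leq1.
\end{equation}

Conjugation by $\varphi$ is an isomorphism from the group of germs at $p$ of the stabilizer $G_p$ onto the group of germs at $\varphi(p)$ of $H_{\varphi(p)}$. By Lemma \ref{local}(ii) both groups of germs contain $\GL_n^+(\R)$. The homothety of ratio $\sqrt{\lambda}$ is central in the first one, so Lemma \ref{center} applies to its image. Taking $\lambda=1/2$ and $\lambda=1/3$, we find $a,b>0$ and a convex open neighborhood $U$ of $0$ with
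$$
\varphi(x/2)=a\,\varphi(x),\qquad\varphi(x/3)=b\,\varphi(x)\qquad(x\in U\cap\Omega).
$$
If $\lambda=2^i3^{-j}\leq1$ with integers $i,j\geq0$, then $a^i\varphi(\lambda x)=\varphi(3^{-j}x)=b^j\varphi(x)$. These numbers $\lambda$ are dense in $(0,1]$. By continuity, for every $\lambda\in(0,1]$ there is $c(\lambda)>0$ such that $\varphi(\lambda x)=c(\lambda)\varphi(x)$ on $U\cap\Omega$. The function $c$ is continuous, is multiplicative and tends to $0$ at $0$, which proves \eqref{hom}.

Now pick $x\in U\cap\Omega$. For small $|t|$ we have
$$
\varphi(x+tx)-\varphi(x)=((1+t)^s-1)\,\varphi(x),
$$
and the right hand side has nonzero derivative at $t=0$. Apply \eqref{hom} at the point $x$, using the translated charts. The vectors $x$ and $-x$ represent all components of $\R^n\setminus\{0\}$, so all the exponents at $x$ are equal to $1$. Thus $\varphi$ is conical at $x$.

Given any $y\in M$, choose $g\in G$ with $g(y)=x$. As $\varphi=\Phi(g)^{-1}\varphi g$ and both $g$ and $\Phi(g)$ are PL, the map $\varphi$ is conical at $y$ in any charts. Hence $\varphi$ is a PL homeomorphism.
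\end{proof}

\subsection{Semialgebraic homeomorphisms}
Homotheties are not central among semialgebraic germs, so we transport the addition of $\R^n$ instead. We need a variant of the classical results on separately algebraic functions. The determinant argument is the usual one, compare \cite{bm,pa}. A \emph{box} is a product of nonempty bounded open intervals.

\begin{lem}\label{sep}
Let $U,V$ be boxes and let $F:U\times V\to\R$ be a continuous function such that $F(u,\cdot)$ and $F(\cdot,v)$ are semialgebraic for all $u\in U$ and $v\in V$. Then $F$ is a Nash function, that is, analytic and semialgebraic, on some box contained in $U\times V$.
\end{lem}
\begin{proof}
Let $U_d$ be the set of $u\in U$ such that some nonzero polynomial of degree $\leq d$ in the variables $(v,w)$ vanishes on the graph $w=F(u,v)$. Normalizing the coefficients, we see that $U_d$ is closed in $U$. The sets $U_d$ cover $U$, so by Baire's theorem one of them contains a box $U'$.

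Let $m_1,\ldots,m_\ell$ be the monomials of degree $\leq d$ and put
$$
e(u,v):=\big(m_j(v,F(u,v))\big)_j\in\R^\ell.
$$
For each $u\in U'$ the vectors $e(u,v)$ span a proper subspace. Let $r<\ell$ be the largest dimension of these subspaces, attained at $u_0$. Choose $v_1,\ldots,v_r$ and $r$ columns on which the rows $e(u_0,v_i)$ have a nonzero minor, and choose one more column. For $(u,v)\in U'\times V$ the corresponding minor of the rows $e(u,v_1),\ldots,e(u,v_r),e(u,v)$ vanishes. Expanding it along the last row, we obtain
$$
P(u,v,F(u,v))=0,\qquad\text{where }P(u,v,w):=\sum_jc_j(u)m_j(v,w).
$$
The $c_j$ are polynomials in the functions $F(\cdot,v_i)$, so they are continuous and semialgebraic, and one of them does not vanish at $u_0$. Hence some coefficient of $P$ with respect to $w$ has no zeros on some box in $U'\times V$. Over this box the zero set of $P$ is semialgebraic and has finite fibers. Over a smaller box it is a finite disjoint union of graphs of Nash functions \cite[Ch.~2]{bcr}. Since $F$ is continuous, it is one of them.
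\end{proof}

\begin{proof}[Proof of Theorem \ref{sa}]
Let $\varphi$ be the homeomorphism given by (R1). Write it in charts with $\varphi(0)=0$ and put $\psi:=\varphi^{-1}$. For $y,z$ in a small box around $0$ define
$$
\mu(y,z):=\varphi(\psi(y)+\psi(z)).
$$
By Lemma \ref{local}(ii), $\mu(\cdot,z)$ is the restriction of $\varphi g\varphi^{-1}$ for some $g\in G$, so it is semialgebraic. By symmetry so is $\mu(y,\cdot)$. Applying Lemma \ref{sep} to each component in turn, we find a box $U\times V$ on which $\mu$ is Nash. As $\mu$ is injective in each variable, we may shrink the box so that $\partial_y\mu$ and $\partial_z\mu$ are invertible on it. We have
\begin{equation}\label{add}
\psi(\mu(y,z))=\psi(y)+\psi(z).
\end{equation}

\noindent\emph{Step 1. The map $\psi$ is smooth on $U$, on $V$ and on $\mu(U\times V)$.} Let $\rho$ be a smooth function with compact support in $V$ and integral $1$. The map $(y,z)\mapsto(y,\mu(y,z))$ is a diffeomorphism of $U\times V$ onto an open set. Changing variables, we get
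$$
\psi(y)+\int\psi(z)\rho(z)\,dz=\int\psi(\mu(y,z))\rho(z)\,dz=\int\psi(w)\widetilde\rho(y,w)\,dw,
$$
where $\widetilde\rho$ is smooth and its support is proper over $U$. Thus $\psi$ is smooth on $U$. The other two assertions follow from \eqref{add}, because each $\mu(\cdot,z)$ is a local diffeomorphism.

\smallskip
\noindent\emph{Step 2. The derivative $D\psi$ is semialgebraic on $U$.} Fix $z_0\in V$. Differentiating \eqref{add} with respect to $y$ and to $z$ gives
$$
D\psi(y)=D\psi(z_0)\,\partial_z\mu(y,z_0)^{-1}\,\partial_y\mu(y,z_0).
$$
Since $\psi$ is injective, we may also assume that $D\psi$ is invertible on $U$.

\smallskip
\noindent\emph{Step 3. The map $\psi$ is semialgebraic on some box.} Fix $y_0\in U$ and let $a:=\psi(y_0)$. Let $\chi$ be a PL function with values in $[0,1]$ that equals $1$ near $a$, vanishes outside the cube of radius $\varepsilon$ around $a$, and has Lipschitz constant $O(1/\varepsilon)$. The map
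$$
q(x):=x+\chi(x)\big((x_1-a_1)^2,\ldots,(x_n-a_n)^2\big)
$$
differs from the identity by a map with Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$ it is therefore a compactly supported semialgebraic homeomorphism, so $q\in G$. Hence $Q:=\varphi q\psi$ is semialgebraic, and it fixes $y_0$. Arbitrarily close to $y_0$ there is a box $U'\subset U$ on which $Q$ is smooth. We take it so close that $Q(U')\subset U$ and $\chi=1$ on $\psi(U')$. Differentiating $\psi Q=q\psi$ on $U'$, we find
$$
D\psi(Q(y))\,DQ(y)\,D\psi(y)^{-1}=I+2\diag(\psi(y)-a).
$$
The left hand side is semialgebraic by Step 2, so $\psi$ is semialgebraic on $U'$.

\smallskip
Thus $\varphi$ is semialgebraic near some point. By transitivity, as in the proof of Theorem \ref{pl}, it is semialgebraic near every point. Since $M$ is compact, $\varphi$ is semialgebraic.
\end{proof}

\begin{cor}
For every PL manifold $M$, all automorphisms of $\PL(M)$ are inner, and the outer automorphism group of $\PL_0(M)$ is the mapping class group $\PL(M)/\PL_0(M)$. If $M$ is closed, all automorphisms of $\SA(M)$ are inner.
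\end{cor}
\begin{proof}
By Theorems \ref{pl} and \ref{sa}, the automorphism group of a large group is its normalizer in $\PL(M)$, respectively in $\SA(M)$.
\end{proof}

\section{Points and tame sets in the language of groups}\label{s3}

From now on $N$ is closed and $H$ is a large group of tame homeomorphisms of $N$. We call a relation \emph{expressible} if it is defined by a formula in the language of groups, without parameters, that depends neither on $N$, nor on $H$, nor on the setting.

We code a block by any element of $H$ having it as support. By Lemma \ref{blocks}(i) we can then quantify over blocks. By (R2) inclusion is expressible, hence so are the Boolean operations. The action of $H$ on blocks is expressible because $g(\supp(f))=\supp(gfg^{-1})$.

For blocks $A,B$ write $A\ll B$ if there is an $n$-ball $K\subset B$ with $A\subset\Int(K)$. The formula in the next lemma is taken from \cite[\S2]{kn}, where it is used for topological balls.

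\begin{lem}\label{ll}
The relation $A\ll B$ is expressible. It holds if and only if there is a nonempty block $T\subset B$ such that, for each nonempty block $R\subset T$, some $g\in H$ with $\supp(g)\subset B$ satisfies $g(A)\subset R$.
\end{lem}
\begin{proof}
Suppose that $T$ exists. Choose an $n$-ball $K'\subset T$ and a nonempty block $R\subset\Int(K')$. The corresponding element $g$ preserves $B$, so $K:=g^{-1}(K')$ shows that $A\ll B$.

Conversely, take $T:=K$ and identify $K$ tamely with a simplex. Its interior contains an $n$-simplex that contains $A$ and an $n$-simplex that is contained in $R$. By (B3) a PL homeomorphism with compact support in $\Int(K)$ carries the first onto the second.
\end{proof}

For a pair of blocks $(A,B)$ let $\Ff(A,B)$ be the set of blocks $U$ such that $A\wedge\neg U\ll B$. We say that $(A,B)$ is a \emph{point code} if
\begin{itemize}
\item[(P1)] $\Ff(A,B)$ is a proper filter of the Boolean algebra of blocks, and
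\item[(P2)] whenever $X\ll Y$, either $Y\in\Ff(A,B)$ or $\neg X\in\Ff(A,B)$.
\end{itemize}
This is an expressible condition by Lemma \ref{ll}.

\begin{lem}\label{points}
If $(A,B)$ is a point code, the intersection of the members of $\Ff(A,B)$ is a single point $p$. A block $Y$ satisfies $p\in\Int(Y)$ if and only if $U\ll Y$ for some $U\in\Ff(A,B)$. Every point of $N$ arises from a point code.
\end{lem}
\begin{proof}
Write $\Ff:=\Ff(A,B)$. By (P1) and compactness, some point $p$ belongs to all members of $\Ff$. Let $Y$ be a block with $p\in\Int(Y)$, and choose a small ball $X\ll Y$ with $p\in\Int(X)$. Since $p\notin\neg X$, condition (P2) gives $Y\in\Ff$. Thus $\Ff$ contains all blocks that are neighborhoods of $p$, so $p$ is unique. In particular $X\in\Ff$, which proves one implication of the second assertion. The other holds because $U\ll Y$ implies $U\subset\Int(Y)$.

Given $p\in N$, choose $n$-simplices $A\subset B$ in a chart with $A\cap\partial B=\{p\}$. A block $A'\subset A$ satisfies $A'\ll B$ exactly when $p\notin A'$. Hence
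$$
\Ff(A,B)=\{U:\ p\notin A\wedge\neg U\}.
$$
This is a proper filter containing all blocks that are neighborhoods of $p$. If $X\ll Y$, then $Y$ or $\neg X$ is such a block. So $(A,B)$ is a point code, and its point is $p$.
\end{proof}

\begin{prop}\label{language}
In the language of groups one can quantify over the points of $N$, over its compact tame subsets and over differences of two such subsets. Equality, membership and the action of $H$ on these objects are expressible, and so are closure, relative interior and relative frontier.
\end{prop}
\begin{proof}
By Lemma \ref{points} we can quantify over points and express $p\in\Int(Y)$. The interiors of blocks form a basis of the topology. Hence $g(p)=q$ if and only if $p\in\Int(Y)$ implies $q\in\Int(g(Y))$ for all blocks $Y$, and the case $g=1$ expresses equality. Moreover, $p\in Y$ if and only if $p\notin\Int(\neg Y)$. By Lemma \ref{blocks}(ii), compact tame sets are coded by pairs of blocks, with expressible membership. The remaining notions are defined by quantifying over points and basic open sets.
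\end{proof}

\section{Balls in the language of groups}\label{s4}

We recognize $k$-balls inside homogeneous subsets of $N$, in which they have codimension zero. A \emph{plate} is a nonempty difference $\Sigma$ of two compact tame subsets of $N$ on which the stabilizer
$$
H_\Sigma:=\{g\in H:\ g(\Sigma)=\Sigma\}
$$
acts transitively. By (T), $\Sigma$ is a union of open simplices of a triangulation. Those of the largest dimension $m$ are open in $\Sigma$. Hence $\Sigma$ contains $m$-balls and, by transitivity, is locally homeomorphic to $\R^m$.

We write $\Int_\Sigma$ and $\Fr_\Sigma$ for interior and frontier in $\Sigma$. A \emph{$\Sigma$-block} is a compact tame set $C\subset\Sigma$ with $C=\cl(\Int_\Sigma(C))$. By invariance of domain, each $m$-ball $C\subset\Sigma$ is a $\Sigma$-block and $\Fr_\Sigma(C)=\partial C$.

\begin{defn}\label{beta}
We define relations $\beta_k(B,S)$ between compact tame sets by induction on $k$. The relation $\beta_0(B,S)$ says that $B$ is a singleton and $S=\varnothing$. For $k\geq1$, the relation $\beta_k(B,S)$ says that there is a plate $\Sigma$ with the following properties. The set $B$ is a $\Sigma$-block, $S=\Fr_\Sigma(B)\neq\varnothing$, and for \emph{every} $\Sigma$-block $C$ with $\Fr_\Sigma(C)\neq\varnothing$ there exist $g,h\in H_\Sigma$ such that
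\begin{itemize}
\item[(a)] $C\cup g(B)=h(C)$ and $C\cap\Int_\Sigma(g(B))=\varnothing$;
\item[(b)] the set $D:=C\cap g(B)$ satisfies $\beta_{k-1}\big(D,\,D\cap\Fr_\Sigma(h(C))\big)$.
\end{itemize}
\end{defn}

Each $\beta_k$ is invariant under $H$, and it is expressible by Proposition \ref{language}. We show that it holds only for balls and that it holds for sufficiently many of them.

\begin{prop}\label{sound}
If $\beta_k(B,S)$ holds, then $B$ is a $k$-ball and $S=\partial B$.
\end{prop}
\begin{proof}
We argue by induction, the case $k=0$ being clear. Let $k\geq1$ and let $\Sigma$ be as in Definition \ref{beta}. Its dimension $m$ is positive because $S\neq\varnothing$. Apply the definition to an $m$-ball $C\subset\Sigma$. Then $E:=h(C)$ is an $m$-ball containing $C$. Since $g(B)$ is a $\Sigma$-block, (a) gives
$$
g(B)=\cl(E\setminus C)\qquad\text{and}\qquad D\subset\partial C.
$$
By (b) and the induction hypothesis, $D$ is a $(k-1)$-ball and $\partial D=D\cap\partial E$. Each point of $\partial C\setminus\partial E$ is a limit of points of $E\setminus C$, so it belongs to $D$. Therefore
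\begin{equation}\label{face}
D\setminus\partial D=\partial C\setminus\partial E.
\end{equation}
The left hand side is nonempty and has dimension $k-1$. The right hand side is open in the $(m-1)$-sphere $\partial C$. Hence $m=k$.

By (T) and (H) we may now assume that $D\subset C\subset E$ are PL balls. As $C\setminus\partial C$ does not meet $\partial E$, equation \eqref{face} shows that
$$
F:=C\cap\partial E=\partial C\setminus(D\setminus\partial D)=\cl(\partial C\setminus D).
$$
By (B1), $F$ is a PL $(k-1)$-ball. Attach to $E$ the cone $E'$ over $\partial E$, which gives a PL $k$-sphere $E\cup E'$. The $k$-balls $C$ and $E'$ intersect in $F$, and $F$ lies in the boundary of each. By (B2), $C\cup E'$ is a PL $k$-ball. By (B1) so is the closure of its complement in $E\cup E'$, which is $\cl(E\setminus C)=g(B)$.

Thus $B$ is a $k$-ball in the $k$-dimensional plate $\Sigma$, and $S=\Fr_\Sigma(B)=\partial B$.
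\end{proof}

\begin{prop}\label{complete}
Every linear $k$-simplex $\sigma$ of $N$ satisfies $\beta_k(\sigma,\partial\sigma)$.
\end{prop}
\begin{proof}
Again we use induction and assume $k\geq1$. Work in a chart in which $\sigma$ is affine, and let $\Sigma$ be the relative interior of a larger $k$-simplex with $\sigma\subset\Sigma$. We regard $\Sigma$ as a convex open subset of $\R^k$. By Lemma \ref{local}(iii), every compactly supported tame homeomorphism of $\Sigma$ is induced by an element of $H_\Sigma$. In particular, $\Sigma$ is a plate. Let $C$ be a nonempty $\Sigma$-block.

\smallskip
\noindent\emph{Step 1. We may assume that $C$ coincides with an affine half-space near some point of its frontier.} In the PL setting this is already true. In the o-minimal setting take a cell decomposition adapted to $C$ \cite[Ch.~3]{vd}, and an open cell of $\R^{k-1}$ over which $C$ contains a band. The highest such band is bounded above by the graph of a continuous definable function $f$. Near a point of this graph, which we take as the origin, $C$ is given by $x_k\leq f(x')$. Consider
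$$
u(x',x_k):=\big(x',\ x_k-\chi_1(x')\chi_2(x_k)f(x')\big),
$$
where $\chi_1,\chi_2$ are PL functions with values in $[0,1]$ and small supports that equal $1$ near $0$. Choose $\chi_2$ first, and then $\chi_1$ so that on its support $|f|$ is smaller than the inverse of the Lipschitz constant of $\chi_2$. Then $u$ is strictly increasing in $x_k$, so it is a compactly supported tame homeomorphism of $\Sigma$. Near the origin $u(C)$ is the half-space $x_k\leq0$. Extend $u$ to an element of $H_\Sigma$. If $g,h$ satisfy (a) and (b) for $u(C)$, then $u^{-1}g$ and $u^{-1}hu$ satisfy them for $C$.

\smallskip
\noindent\emph{Step 2. Construction of $g$ and $h$.} Take a small $(k-1)$-simplex $D$ in the hyperplane that bounds the half-space, with barycenter $b$. On the perpendicular line through $b$ take points $a,c,a'$ so that $a,b,c,a'$ occur in this order and $a\in C$. We choose them so that the bipyramid $P:=\conv(D\cup\{a,a'\})$ lies in the open subset of $\Sigma$ where $C$ is a half-space.

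Let $h\in H_\Sigma$ induce the PL homeomorphism of $\Sigma$ that is the identity outside $P$ and changes the cone point of $P$ from $b$ to $c$. The set $C\cap P$ is the cone from $b$ over $a*\partial D$. Its image is the cone from $c$ over $a*\partial D$, which is $\conv(D\cup\{a,c\})$. Writing $\sigma':=\conv(D\cup\{c\})$, we obtain
$$
h(C)=C\cup\sigma',\qquad C\cap\sigma'=D,\qquad D\cap\Fr_\Sigma(h(C))=\partial D.
$$
By (B3) in $\Sigma$ there is $g\in H_\Sigma$ with $g(\sigma)=\sigma'$, so (a) holds. Since $D$ is a linear $(k-1)$-simplex, (b) holds by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fo}]
Fix a finite simplicial complex $K$ with $|K|=M$. Let $\theta_M$ say that there are compact tame sets $X_\sigma$, one for each simplex $\sigma\in K$, such that
\begin{itemize}
\item[(1)] every point belongs to some $X_\sigma$;
\item[(2)] $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$ for all $\sigma,\tau\in K$, where $X_\varnothing:=\varnothing$;
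\item[(3)] $\beta_{\dim\sigma}\big(X_\sigma,\bigcup_{\tau\subsetneq\sigma}X_\tau\big)$ holds for all $\sigma\in K$.
\end{itemize}
By Proposition \ref{language} this is a sentence in the language of groups, and it depends only on $K$.

If $f:M\to N$ is a PL homeomorphism, the sets $X_\sigma:=f(\sigma)$ satisfy (1) and (2). They are linear simplices by \ref{balls}, so they satisfy (3) by Proposition \ref{complete}.

Conversely, suppose that $H$ satisfies $\theta_M$. By Proposition \ref{sound}, each $X_\sigma$ is a ball of the same dimension as $\sigma$, with boundary $\bigcup_{\tau\subsetneq\sigma}X_\tau$. We construct tame homeomorphisms $f_\sigma:\sigma\to X_\sigma$, compatible with restriction to faces, by induction on $\dim\sigma$. The maps already defined on the proper faces of $\sigma$ glue to a tame map of $\partial\sigma$ onto $\partial X_\sigma$. It is injective by (2), hence a homeomorphism. Identifying $X_\sigma$ tamely with a simplex, we extend it to $\sigma$ by coning.

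By (1) and (2) the maps $f_\sigma$ glue to a tame homeomorphism $M\to N$. By (H), $M$ and $N$ are PL homeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Consider the sentence: \emph{there are a point $p$ and an element $z$ fixing $p$ such that $p\in\supp(z^2)$ and $p\notin\supp(zgz^{-1}g^{-1})$ for all $g$ fixing $p$.} It says that some group of germs has a central element whose square is not trivial. In the PL setting the homothety of ratio $1/2$ provides such an element.

In the o-minimal setting let $z$ be a central germ, written in a chart centered at $p$. Then $z(x/2)=z(x)/2$ for $\|x\|<\delta$ and some $\delta>0$. For a unit vector $v$, the definable map $t\mapsto z(tv)/t$ on $(0,\delta)$ is invariant under $t\mapsto t/2$. By the monotonicity theorem \cite[Ch.~3]{vd} it is constant. Thus $z$ is conical. By Lemmas \ref{local}(ii) and \ref{center}, on each component of $\R^n\setminus\{0\}$ the germ $z^2$ is multiplication by some $c>0$. The group $H$ contains the homeomorphism that equals $x\mapsto\|x\|x$ on the unit ball and the identity elsewhere. Commutation with its germ gives $c^2=c$. Hence $z^2$ is the trivial germ.
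\end{proof}

\begin{cor}\label{smooth}
Let $M$ and $N$ be closed smooth manifolds of dimension $\leq6$, endowed with their Whitehead PL structures. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $M$ and $N$ are diffeomorphic.
\item[(ii)] $\PL(M)$ and $\PL(N)$ are isomorphic.
\item[(iii)] $\PL(M)$ and $\PL(N)$ are elementarily equivalent.
\item[(iv)] $\SA(M)$ and $\SA(N)$ are elementarily equivalent.
\end{itemize}
\end{cor}
\begin{proof}
By Theorem \ref{fo}, each of (ii), (iii) and (iv) is equivalent to the existence of a PL homeomorphism $M\to N$. A PL manifold of dimension $\leq6$ has exactly one compatible smooth structure up to diffeomorphism \cite{mi}.
\end{proof}

\begin{example}
The Dolgachev surface studied by Donaldson \cite{do} is homeomorphic but not diffeomorphic to the complex projective plane blown up at nine points. The homeomorphism groups of these two $4$-manifolds are isomorphic. By Corollary \ref{smooth}, their groups of PL homeomorphisms are not even elementarily equivalent.
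\end{example}

\begin{thebibliography}{KKN2}

\bibitem[BS]{bs} R. Bieri, R. Strebel: On groups of PL-homeomorphisms of the real line. Math. Surveys Monogr. {\bf215}, Amer. Math. Soc., Providence (2016).

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: Real algebraic geometry. Ergeb. Math. {\bf36}, Springer, Berlin (1998).

\bibitem[BM]{bm} S. Bochner, W.T. Martin: Several complex variables. Princeton Univ. Press, Princeton (1948).

\bibitem[Br]{br} M.G. Brin: The chameleon groups of Richard J. Thompson: automorphisms and dynamics. \emph{Publ. Math. IH\'ES} {\bf84} (1996), 5--33.

\bibitem[Do]{do} S.K. Donaldson: Irrationality and the $h$-cobordism conjecture. \emph{J. Differential Geom.} {\bf26} (1987), 141--168.

\bibitem[vdD]{vd} L. van den Dries: Tame topology and o-minimal structures. London Math. Soc. Lecture Note Ser. {\bf248}, Cambridge Univ. Press, Cambridge (1998).

\bibitem[Fi]{fi} R.P. Filipkiewicz: Isomorphisms between diffeomorphism groups. \emph{Ergodic Theory Dynam. Systems} {\bf2} (1982), 159--171.

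\bibitem[KKN1]{kkn1} S.-h. Kim, T. Koberda, J. de la Nuez Gonz\'alez: First order rigidity of homeomorphism groups of manifolds. arXiv:2302.01481.

\bibitem[KKN2]{kkn2} S.-h. Kim, T. Koberda, J. de la Nuez Gonz\'alez: Elementary equivalence and diffeomorphism groups of smooth manifolds. arXiv:2507.07427.

\bibitem[KN]{kn} T. Koberda, J. de la Nuez Gonz\'alez: Locally approximating groups of homeomorphisms of manifolds. arXiv:2410.16108, version of October 2026.

\bibitem[Mi]{mi} J. Milnor: Differential topology forty-six years later. \emph{Notices Amer. Math. Soc.} {\bf58} (2011), 804--809.

\bibitem[Pa]{pa} R.S. Palais: Some analogues of Hartogs' theorem in an algebraic setting. \emph{Amer. J. Math.} {\bf100} (1978), 387--405.

\bibitem[RS]{rs} C.P. Rourke, B.J. Sanderson: Introduction to piecewise-linear topology. Ergeb. Math. {\bf69}, Springer, Berlin (1972).

\bibitem[Ru1]{r1} M. Rubin: On the reconstruction of topological spaces from their groups of homeomorphisms. \emph{Trans. Amer. Math. Soc.} {\bf312} (1989), 487--538.

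\bibitem[Ru2]{r2} M. Rubin: Locally moving groups and reconstruction problems. In: Ordered groups and infinite permutation groups, Math. Appl. {\bf354}, Kluwer, Dordrecht (1996), 121--157.

\bibitem[Sh]{sh} M. Shiota: O-minimal Hauptvermutung for polyhedra I. \emph{Invent. Math.} {\bf196} (2014), 163--232.

\bibitem[SY]{sy} M. Shiota, M. Yokoi: Triangulations of subanalytic sets and locally subanalytic manifolds. \emph{Trans. Amer. Math. Soc.} {\bf286} (1984), 727--750.

\bibitem[Ta]{ta} F. Takens: Characterization of a differentiable structure by its group of diffeomorphisms. \emph{Bol. Soc. Brasil. Mat.} {\bf10} (1979), 17--25.

\bibitem[Wh]{wh} J.V. Whittaker: On isomorphic groups and homeomorphic spaces. \emph{Ann. of Math.} (2) {\bf78} (1963), 74--91.

\end{thebibliography}

\end{document}
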